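\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\let\doendproof\endproof
\renewcommand\endproof{\qed\doendproof}

\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title{Straight-Line Drawings with Almost Linearly Many Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle
\thispagestyle{plain}

\begin{abstract}
We study how many slopes a straight-line drawing of a graph requires in terms of the maximum degree $\Delta$.
We prove that every planar graph can be drawn with $O(\Delta\log^{34}\Delta)$ slopes, both in the plane with crossings allowed and in three-dimensional space without crossings.
The previous bound was exponential in $\Delta$, and the new one is optimal up to the polylogarithmic factor.
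Bounds of the same form hold for graphs of bounded treewidth and for graphs that can be drawn on a fixed orientable surface with a bounded number of crossings per edge.
\end{abstract}

\section{Introduction}

A \emph{straight-line drawing} of a graph in $\R^2$ or $\R^3$ represents the vertices by distinct points and each edge by the segment between its end-vertices, so that no vertex lies in the interior of an edge.
The drawing is \emph{crossing-free} if the interiors of the edges are pairwise disjoint.
Two segments have the same \emph{slope} if they are parallel.
The \emph{slope number} of a graph is the least number of slopes in a straight-line drawing of it in the plane, where edges may cross.
The \emph{planar slope number} is the analogous minimum over crossing-free drawings in the plane.
Graphs are finite and simple, and $\Delta\geq 2$ stands for the maximum degree.
In any dimension, the edges at a vertex of degree $\Delta$ already take at least $\lceil\frac{\Delta}{2}\rceil$ slopes.

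Knauer and Walczak~\cite{KW} showed that every graph comes within one of this lower bound when each edge may bend once.
Without bends, the slope number of general graphs is not bounded by any function of $\Delta$.
It is therefore natural to ask how close to the lower bound the standard sparse classes of graphs can get with straight edges.

\subsection{Results}

We show that planar graphs have slope number $O(\Delta\log^{34}\Delta)$ (Theorem~\ref{thm:planar}).
Thus the slope number of every planar graph equals $\Delta$ up to a polylogarithmic factor.
To our knowledge, the best published upper bound is the bound $2^{O(\Delta)}$ of Keszegh, Pach and P\'alv\"olgyi~\cite{KPP}.
Our drawings are projections of crossing-free drawings in $\R^3$ that satisfy the same bound.

We also obtain $\Delta(\log\Delta)^{O(1)}$ slopes for graphs drawn on a fixed orientable surface with a bounded number of crossings per edge (Theorem~\ref{thm:surface}), and $O(t^3\Delta\log^{25}(t\Delta))$ slopes for graphs of treewidth $t$ (Theorem~\ref{thm:treewidth}).
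For $n$-vertex graphs of bounded degree and bounded treewidth, the published bound is $O(\log n)$~\cite{DSW}.
All three results follow from one statement about graphs laid out in a hierarchy of dyadic cubes (Theorem~\ref{thm:layout}).

The drawings that we obtain in the plane have crossings in general, so we do not improve the bound on the planar slope number.
We have not tried to optimize the exponents of the logarithms.

\subsection{Related Results: Slope Number}

The slope number goes back to Wade and Chu~\cite{WC}.
Bar\'at, Matou\v{s}ek and Wood~\cite{BMW} and Pach and P\'alv\"olgyi~\cite{PP} proved that it is unbounded on graphs with $\Delta=5$.
Dujmovi\'c, Suderman and Wood~\cite{DSW} bounded it in terms of the bandwidth, which gives $O(\Delta^2)$ slopes for interval, cocomparability and AT-free graphs.

The exponential bound of~\cite{KPP} holds even for the planar slope number.
Its proof takes a disc packing and rounds the center of each disc to a grid whose spacing is proportional to the radius.
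We use the same rounding.
Polynomial bounds are known for subclasses of planar graphs: $\Delta-1$ for outerplanar graphs with $\Delta\geq 4$~\cite{KMW}, $2\Delta$ for treewidth $2$~\cite{LLMN}, and $O(\Delta^5)$ for planar graphs of treewidth $3$~\cite{Jel}.
With one bend per edge, $\Delta-1$ slopes suffice for crossing-free drawings of planar graphs with $\Delta\geq 4$~\cite{ABLM}.
Recent work on drawings with bends concerns their area~\cite{BKKP} and $1$-planar graphs~\cite{BKKNPT}.

\subsection{Related Results: Lipschitz Maps}

Before rounding, we deform the packing by a map into a space of higher dimension.
The map is a sum of bump functions over all scales, as in the embedding theorem of Assouad~\cite{Ass}.
Deforming distances by means of a measure was studied by Semmes~\cite{Sem}.
David and Semmes~\cite{DS} studied maps between spaces of different dimensions that may identify points but have bounded multiplicity on every scale.
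Lemma~\ref{lem:spread} is a discrete quantitative statement of this kind.
Random Lipschitz maps were combined with the local lemma by Krauthgamer and Lee~\cite{KL} to embed graphs of polynomial growth in grids; see also~\cite{BY}.
None of these results is used as a black box in Section~\ref{sec:layout}.

\section{Graphs with Dyadic Layouts}\label{sec:layout}

Fix a dimension $c\geq 1$ and put $D=c+1$.
In this section, distances are measured in the maximum norm, and implied constants depend only on $c$.

A \emph{cube} of \emph{level} $i\geq 0$ is a subset of $[0,1)^c$ that is a product of $c$ intervals of the form $[a2^{-i},(a+1)2^{-i})$ with $a\in\Z$.
We write $\lev(Q)$ for the level of $Q$.
A cube $Q$ of positive level is a \emph{child} of the cube $Q^+\supset Q$ of the preceding level.
For cubes $Q$ and $R$ of the same level $i$, let $d(Q,R)$ be $2^i$ times the distance between their centers.
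They are \emph{neighbors} if $d(Q,R)\leq 1$.
Thus a cube has at most $3^c$ neighbors, including itself.

Let $b$ and $h$ be positive integers.
A \emph{$(b,h)$-layout} of a graph $G$ in dimension $c$ assigns a cube $Q_v$ to each vertex $v$ so that
\begin{itemize}
\item each cube is assigned to at most $b$ vertices,
\item each edge can be written as $uv$ in such a way that $Q_v$ is contained in a neighbor $P_{uv}$ of $Q_u$ and $\lev(Q_v)\leq\lev(Q_u)+h$.
\end{itemize}
This section is devoted to the following theorem.

\begin{theorem}\label{thm:layout}
Let\/ $G$ be a graph with maximum degree\/ $\Delta$ that has a\/ $(b,h)$-layout in dimension\/ $c$.
Then\/ $G$ has a crossing-free straight-line drawing in\/ $\R^3$ and a straight-line drawing in the plane, each with\/ $O(b^3h^{3c+22}\Delta)$ slopes.
\end{theorem}

Placing each vertex at a corner of its cube would give about $2^{ch}$ possible edge vectors, as the layout reserves room for all cubes $h$ levels below $Q_u$.
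Only $\Delta$ of these cubes can hold vertices adjacent to $u$.
We therefore give each cube a mass, in such a way that the masses at the two ends of an edge differ by a factor of only about $\Delta$ (Lemma~\ref{lem:mass}).
Then we map the cubes to $\R^D$ so that a cube of mass $m$ lives on the scale $m^{1/D}$ and few cubes of the same scale come close together (Lemma~\ref{lem:spread}).
After rounding, an edge becomes an integer vector of length about $\Delta^{1/D}$, and there are about $\Delta$ such vectors.

Fix a layout, and for each edge fix a way of writing it as in the definition.
Let $\cQ$ be the finite set of cubes whose level does not exceed the largest level used by the layout.
From now on, all cubes belong to $\cQ$.
Every cube is equal to $P_{uv}$ for at most $A=3^cb\Delta$ edges $uv$.
Put $\theta=\frac{2}{3}\cdot 2^{-c}$, so that $\theta^{1/D}>\frac{1}{2}$.
Choose $\epsilon\in(0,1)$, depending only on $c$, with
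\begin{equation}\label{eq:eps}
\sum_{r\geq 1}(2r+1)^c\epsilon^{r/4}\leq\tfrac{1}{10}.
\end{equation}

\begin{lemma}\label{lem:mass}
There are a function\/ $m\colon\cQ\to(0,1]$ with\/ $m([0,1)^c)=1$ and a number\/ $K=O(h^2)$ such that
\begin{enumerate}
\item[\upshape(M1)] $\theta m(Q^+)\leq m(Q)\leq m(Q^+)$ for every cube\/ $Q$ of positive level,
\item[\upshape(M2)] $m(Q)\geq\epsilon m(R)$ whenever\/ $Q$ and\/ $R$ are neighbors,
\item[\upshape(M3)] $\sum_{R\subseteq Q}m(R)\leq Km(Q)$ for every cube\/ $Q$,
\item[\upshape(M4)] $m(Q_v)\geq m(P_{uv})/(6Ah)$ for every edge\/ $uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
For cubes $R\subsetneq P$, let $n(P,R)$ count the edges $uv$ with $P_{uv}=P$ and $Q_v\subseteq R$.
Starting from $m([0,1)^c)=1$, define level by level
\begin{gather*}
a(P,R)=\frac{n(P,R)\,m(P)}{6Ah},\qquad
\hat m(R)=\max\Bigl\{\theta m(R^+),\ \max_{P\supsetneq R}a(P,R)\Bigr\},\\
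m(Q)=\max_{R\colon\lev(R)=\lev(Q)}\epsilon^{d(Q,R)}\hat m(R).
\end{gather*}
For a fixed $P$, the numbers $a(P,R)$ vanish when $R$ is more than $h$ levels below $P$, and the numbers $n(P,R)$ on any one level sum to at most $A$.
Hence
\begin{equation}\label{eq:requests}
\sum_{R\subsetneq P}a(P,R)\leq\tfrac{1}{6}m(P).
\end{equation}

Since $m\geq\hat m$, we have (M4) and the first inequality of (M1).
The triangle inequality gives $m(Q)\geq\epsilon^{d(Q,R)}m(R)$ for any two cubes of the same level, and (M2) follows.
Next, $\hat m(R)\leq m(R^+)$, because $a(R^+,R)\leq m(R^+)$ and $a(P,R)\leq a(P,R^+)\leq m(R^+)$ for $P\supsetneq R^+$.
As $d(Q^+,R^+)\leq d(Q,R)$, we get
\[
\epsilon^{d(Q,R)}\hat m(R)\leq\epsilon^{d(Q^+,R^+)}m(R^+)\leq m(Q^+),
\]
which is the second inequality of (M1).

To prove (M3), fix a cube $Q$ of level $i$.
With $\dist$ denoting the distance between sets, put
\[
\psi(R)=\epsilon^{\frac{3}{2}2^i\dist(R,Q)},\qquad
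U_j=\sum_{\lev(R)=j}\psi(R)m(R),\qquad U=\sum_{j\geq i}U_j.
\]
We have $\psi(R)=1$ for $R\subseteq Q$, so it suffices to show that $U=O(h^2)m(Q)$.
Note that $\psi(R)\leq\psi(P)$ whenever $R\subseteq P$.
A cube $R$ of level $i$ with $d(Q,R)=r\geq 1$ satisfies $\psi(R)=\epsilon^{3(r-1)/2}$ and $m(R)\leq\epsilon^{-r}m(Q)$.
Summing over $r$ gives $U_i=O(m(Q))$.

Let $R$ and $R'$ have the same level $j>i$.
Their distances from $Q$ differ by at most $2^{-j}d(R,R')$, so $\psi(R)\leq\epsilon^{-3d(R,R')/4}\psi(R')$.
Replacing the maxima in the definitions of $m$ and $\hat m$ by sums and using \eqref{eq:eps}, we obtain
\begin{equation}\label{eq:level}
U_j\leq\frac{11}{10}\sum_{\lev(R)=j}\psi(R)\hat m(R)
\leq\frac{11}{10}\Bigl(\frac{2}{3}U_{j-1}+\sum_{\lev(R)=j}\,\sum_{P\supsetneq R}\psi(R)a(P,R)\Bigr).
\end{equation}
Now sum \eqref{eq:level} over all $j>i$.
By \eqref{eq:requests}, the pairs $(P,R)$ with $\lev(P)\geq i$ contribute at most $\frac{1}{6}U$ to the double sums.
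For any other pair, there is a unique cube $R_0$ of level $i$ with $R\subsetneq R_0\subsetneq P$.
Given $R_0$, at most $h$ cubes $P$ make a nonzero contribution, and for each of them
\[
\sum_{R\subsetneq R_0}\psi(R)a(P,R)\leq h\psi(R_0)a(P,R_0)\leq h\psi(R_0)m(R_0).
\]
These pairs thus contribute at most $h^2U_i$.
Altogether, $U-U_i\leq\frac{11}{10}(\frac{5}{6}U+h^2U_i)$.
Since $U$ is finite and $\frac{11}{10}\cdot\frac{5}{6}<1$, it follows that $U=O(h^2)U_i=O(h^2)m(Q)$.
\end{proof}

Put $w(Q)=m(Q)^{1/D}$.
The \emph{rank} of $Q$ is the integer $k\geq 0$ with $2^{-k-1}<w(Q)\leq 2^{-k}$.
By (M1), the rank of a child exceeds the rank of its parent by $0$ or $1$.
By (M2), there is an integer $\tau=O(1)$ such that the ranks of neighbors differ by less than $\tau$.
A \emph{cell of order\/ $k$} is a set $2^{-k}(z+[0,1)^D)$ with $z\in\Z^D$.

The next proof uses two standard facts about independent random variables.
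\begin{itemize}
\item The \emph{local lemma}~\cite[Chapter 5]{AS}.
Suppose that each of finitely many events $E$ is determined by some of the variables and is given a number $x_E\in(0,1)$.
If $\Pr(E)\leq x_E\prod_{E'}(1-x_{E'})$ for every $E$, where $E'$ ranges over the other events that share a variable with $E$, then with positive probability none of the events occurs.
\item \emph{Finner's inequality}~\cite{Fin}.
If $Z_1,\ldots,Z_n$ are nonnegative functions of the variables and each variable affects at most $r$ of them, then $\E\prod_iZ_i\leq\prod_i(\E Z_i^r)^{1/r}$.
\end{itemize}
We need the following consequence of the latter.
Let $Y_1,\ldots,Y_n$ take values in $[0,\beta]$, let each variable affect at most $r$ of them, and let $Y=\sum_iY_i$ satisfy $\E Y\leq M$.
Then
\begin{equation}\label{eq:chernoff}
\Pr(Y>\E Y+\eta)\leq\exp\Bigl(-\frac{\eta^2}{4r\beta M}\Bigr)\qquad\text{for }0<\eta\leq 2M.
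\end{equation}
Indeed, for $0<y\leq 1$, convexity gives $\E e^{yY_i/\beta}\leq\exp((y+y^2)\E Y_i/\beta)$.
Finner's inequality then gives $\E e^{yY/(r\beta)}\leq\exp((y+y^2)\E Y/(r\beta))$.
Markov's inequality with $y=\eta/(2M)$ yields \eqref{eq:chernoff}.

\begin{lemma}\label{lem:spread}
There are a map\/ $F\colon\cQ\to\R^D$ and a number\/ $M=O(K^4)$ such that
\begin{enumerate}
\item[\upshape(F1)] $|F(Q)-F(R)|=O(w(Q))$ whenever\/ $R$ is a neighbor or a child of\/ $Q$,
\item[\upshape(F2)] for every\/ $k$, at most\/ $M$ cubes of rank\/ $k$ are mapped into any one cell of order\/ $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a cube $S$, let $\varphi_S(z)=\max\{0,1-2^{\lev(S)}\dist(z,S)\}$.
Let $z_Q$ be the center of $Q$.
Given vectors $\xi_S\in[0,1]^D$ for $S\in\cQ$, define
\[
F(Q)=\sum_{S\colon\lev(S)\leq\lev(Q)}w(S)\varphi_S(z_Q)\,\xi_S.
\]
We have $\varphi_S(z_Q)=1$ if $S\supseteq Q$.
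The term of $S$ vanishes unless $S$ is a neighbor of a cube containing $Q$.
In particular, if $Q$ has rank $k$, then $F(Q)$ depends only on vectors $\xi_S$ with $S$ of rank less than $k+\tau$.

Property (F1) holds for every choice of the vectors.
Let $j=\lev(Q)$, so that $|z_Q-z_R|\leq 2^{-j}$.
On each level $i\leq j$, only $O(1)$ cubes $S$ contribute to $F(Q)$ or $F(R)$.
By (M1) and (M2), they satisfy $w(S)=O(\theta^{-(j-i)/D}w(Q))$, while $|\varphi_S(z_Q)-\varphi_S(z_R)|\leq 2^{i-j}$.
As $\theta^{-1/D}<2$, these levels contribute $O(w(Q))$ to the difference in total.
If $R$ is a child of $Q$, then level $j+1$ adds $O(1)$ further terms of size $O(w(Q))$.

We prepare for (F2) with three estimates.
First, let $P$ have rank $p$, and for $k\geq p$ let $T_k$ be the total mass of the cubes of rank at least $k$ contained in $P$.
The inclusion-maximal ones among these cubes have rank exactly $k$, so (M3) gives $T_k\leq K(T_k-T_{k+1})$.
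Hence $T_k\leq Ke^{-(k-p)/K}m(P)$, and
\begin{equation}\label{eq:count}
P\text{ contains }O\bigl(Ke^{-(k-p)/K}2^{D(k-p)}\bigr)\text{ cubes of rank }k.
\end{equation}
Second, by \eqref{eq:count} with $k=p$, a chain of nested cubes has $O(K)$ members of each rank.
Summing (F1) along a chain shows that, for every choice of the vectors,
\begin{equation}\label{eq:chain}
|F(Q)-F(P)|=O(Kw(P))\qquad\text{whenever }Q\subseteq P.
\end{equation}
Third, suppose that the vectors of the cubes of rank at most $t$ are fixed, where $t\geq 0$, and that the others are independent and uniform in $[0,1]^D$.
Then, for a cube $Q$ of rank $k$ and a cell $B$ of order $k$,
\begin{equation}\label{eq:density}
\Pr(F(Q)\in B)\leq 2^{D(t+2-k)}.
\end{equation}
This is trivial for $k\leq t$.
For $k>t$, some cube $S\supseteq Q$ has rank $t+1$.
Its term in $F(Q)$ is independent of the other terms and is uniform in a box of side $w(S)>2^{-t-2}$, which proves \eqref{eq:density}.

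We now fix the vectors rank by rank, regarding those not yet fixed as independent and uniform.
For a cell $B$ of order $k$, let $X_B^t$ be the expected number of cubes of rank $k$ mapped into $B$ once the vectors of the cubes of rank less than $t$ have been fixed.
For $t\geq k+\tau$, this is the actual number of such cubes.
Let $M=CK^4$, where $C$ is a large constant.
We will keep $X_B^t\leq M$ for all $B$ and all $t\geq\tau$, which proves (F2).

Fix the vectors of the cubes of rank less than $\tau$ arbitrarily.
By \eqref{eq:count} for $P=[0,1)^c$ and by \eqref{eq:density}, we have $X_B^\tau=O(K)\leq M/2$ for every $B$.
Below we define positive numbers $\eta_1,\eta_2,\ldots$ with sum at most $M/2$.
At stage $t\geq\tau$, the \emph{index} of a cell of order $k$ is $j=k-t+\tau$.
The values $X_B^t$ for cells of index $j\leq 0$ are already final.
We will choose the vectors of the cubes of rank $t$ so that
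\begin{equation}\label{eq:stage}
X_B^{t+1}\leq X_B^t+\eta_j\qquad\text{for every cell $B$ of index }j\geq 1.
\end{equation}
A cell has different indices at different stages, so this maintains the bound $M$.

Consider stage $t$.
The random variables of this stage are the vectors $\xi_S$ with $S$ of rank $t$.
Let $\cP$ be the family of inclusion-maximal cubes of rank $t-\tau$.
Its members are pairwise disjoint, and each cube of rank at least $t-\tau$ lies in one of them.
The points $F(P)$ for $P\in\cP$ are already determined, and by induction each cell of order $t-\tau$ contains $F(P)$ for at most $M$ cubes $P\in\cP$.

Let $B$ be a cell of order $k$ and index $j\geq 1$.
Write $X_B^{t+1}=\sum_{P\in\cP}Y_{P,B}$, where $Y_{P,B}$ is the contribution of the cubes contained in $P$.
This is a function of the variables of the stage, and $\E X_B^{t+1}=X_B^t\leq M$.
By \eqref{eq:count} and \eqref{eq:density},
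\[
0\leq Y_{P,B}\leq\beta_j,\qquad\text{where }\beta_j=O(Ke^{-j/K}).
\]

Say that $P\in\cP$ \emph{uses} a cube $S$ of rank $t$ if $S$ is a neighbor of a cube contained in $P$.
If $F(Q)$ depends on $\xi_S$ for some $Q\subseteq P$, then $S$ is a neighbor of a cube $R\supseteq Q$.
The rank of $R$ exceeds $t-\tau$, so $R\subseteq P$.
Hence $Y_{P,B}$ depends only on the vectors of the cubes used by $P$.
Each $S$ is used by at most $3^c$ members of $\cP$.
Each $P$ uses $O(K)$ cubes, since by \eqref{eq:count} it contains $O(K)$ cubes of rank less than $t+\tau$.

Say that $P$ is \emph{relevant} to $B$ if $Y_{P,B}$ is not identically zero.
By \eqref{eq:chain}, this requires $F(P)$ to be within distance $O(K2^{-t})$ of $B$.
Therefore $O(K^DM)$ members of $\cP$ are relevant to a given cell, and a given member is relevant to $O(K^D2^{Dj})$ cells of index $j$.

Let $E_B$ be the event that \eqref{eq:stage} fails for $B$.
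Only the finitely many cells to which some cube is relevant need to be considered.
The event $E_B$ is determined by the vectors of the cubes used by the cubes relevant to $B$.
By the last two paragraphs, there is a number $\Gamma\geq 1$ with $\Gamma=O(K^{2D+1}M)$ such that, for each $j'\geq 1$, the event $E_B$ shares a variable with the events of at most $\Gamma2^{Dj'}$ cells of index $j'$.
The implied constants in $\beta_j$ and $\Gamma$ do not depend on $C$ or $t$.
Put
\[
x_j=\frac{2^{-(D+1)j}}{4\Gamma},\qquad
\eta_j=2\sqrt{3^c\beta_jM\ln(2/x_j)}.
\]
We have $\ln(2/x_j)=O(j+\log M)$, so
\[
\sum_{j\geq 1}\eta_j=O\Bigl(\sqrt{KM}\sum_{j\geq 1}e^{-j/(2K)}\sqrt{j+\log M}\Bigr)
=O\bigl(K^4\sqrt{C\log C}\bigr).
\]
This is at most $M/2$ when $C$ is large enough, as promised.

By \eqref{eq:chernoff} with $r=3^c$, a cell $B$ of index $j$ satisfies $\Pr(E_B)\leq x_j/2$.
Give $E_B$ the number $x_j$.
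The numbers of the events sharing a variable with $E_B$ sum to at most $\sum_{j'\geq 1}\Gamma2^{Dj'}x_{j'}=\frac{1}{4}$, so the product in the local lemma is at least $\frac{3}{4}$.
The local lemma therefore provides vectors satisfying \eqref{eq:stage}.
After finitely many stages, all vectors are fixed.
\end{proof}

\begin{proof}[Theorem~\ref{thm:layout}]
For a vertex $v$, let $k_v$ be the rank of $Q_v$ and let $s_v=2^{-k_v}$.
Let $f(v)\in s_v\Z^D$ be the least corner of the cell of order $k_v$ that contains $F(Q_v)$.
By (F2), at most $bM$ vertices share the same pair $(k_v,f(v))$.

Consider an edge $uv$.
We can get from $Q_u$ to $Q_v$ by one step to the neighbor $P_{uv}$ followed by at most $h$ steps to a child.
By (M1), (M2), (M4) and (F1), there is a constant $C_0$ such that
\begin{equation}\label{eq:edge}
\begin{gathered}
|k_u-k_v|<h+\tau,\qquad
\frac{\max\{s_u,s_v\}}{\min\{s_u,s_v\}}=O\bigl((Ah)^{1/D}\bigr),\\
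|f(u)-f(v)|\leq C_0h\max\{s_u,s_v\}.
\end{gathered}
\end{equation}
These conditions are symmetric in $u$ and $v$.

Say that distinct vertices $u$ and $u'$ \emph{conflict} if $k_u=k_{u'}$ and $|f(u)-f(u')|\leq 2C_0hs_u$.
Each vertex conflicts with $O(h^DbM)$ others, so $O(h^DbM)$ colors suffice to give conflicting vertices different colors.
Let the \emph{label} $\lambda(v)$ consist of the color of $v$ and the residue of $k_v$ modulo $2(h+\tau)$.
As $M=O(h^8)$, the number of labels is $\Lambda=O(bh^{D+9})$.
By \eqref{eq:edge}, the labels of the ends of an edge $uv$ are distinct and determine $k_u-k_v$.

Let $e_\lambda$ be the unit vector of $\R^\Lambda$ corresponding to the label $\lambda$.
Place $v$ at
\[
p(v)=\bigl(f(v),\,s_ve_{\lambda(v)}\bigr)\in\R^D\times\R^\Lambda.
\]
These points are distinct, since two vertices at the same point would conflict and have the same color.

To count the slopes, divide the vector $p(u)-p(v)$ of an edge by $\min\{s_u,s_v\}$.
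The last $\Lambda$ coordinates of the result are determined by $\lambda(u)$ and $\lambda(v)$.
The first $D$ coordinates are integers of absolute value $O(h(Ah)^{1/D})$, by \eqref{eq:edge}.
Hence the number of slopes is
\[
O(\Lambda^2h^{D+1}A)=O(b^3h^{3D+19}\Delta)=O(b^3h^{3c+22}\Delta).
\]

An interior point of an edge has two nonzero coordinates among the last $\Lambda$, whereas a vertex has one.
So no vertex lies in the interior of an edge.
Suppose that the interiors of edges $uv$ and $u'v'$ meet, say
\[
\alpha p(u)+(1-\alpha)p(v)=\alpha'p(u')+(1-\alpha')p(v')\qquad\text{with }0<\alpha,\alpha'<1.
\]
The two edges have the same pair of labels, and we may name their ends so that $s_u\geq s_v$, $\lambda(u)=\lambda(u')$ and $\lambda(v)=\lambda(v')$.
Then $k_u-k_v=k_{u'}-k_{v'}$, so $s_{u'}=\gamma s_u$ and $s_{v'}=\gamma s_v$ for some $\gamma>0$.
The label coordinates give $\alpha=\gamma\alpha'$ and $1-\alpha=\gamma(1-\alpha')$, whence $\gamma=1$ and $\alpha=\alpha'$.
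By \eqref{eq:edge}, the first $D$ coordinates of the common point are within $C_0hs_u$ of both $f(u)$ and $f(u')$.
As $u$ and $u'$ have the same color, they cannot conflict, so $u=u'$.
It follows that $p(v)=p(v')$, and the two edges coincide.

Finally, a generic linear map to $\R^3$ is injective on the affine hull of any four of the points $p(v)$, so it turns our drawing into a crossing-free one in $\R^3$.
A generic linear map to $\R^2$ is injective on the affine hull of any three of them, so it gives a straight-line drawing in the plane.
Linear maps keep parallel segments parallel.
\end{proof}

\section{Planar Graphs and Graphs on Surfaces}

We now construct layouts from circle packings and obtain our main result.

\begin{theorem}\label{thm:planar}
Every planar graph with maximum degree\/ $\Delta$ has slope number\/ $O(\Delta\log^{34}\Delta)$.
It also has a crossing-free straight-line drawing in\/ $\R^3$ with\/ $O(\Delta\log^{34}\Delta)$ slopes.
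\end{theorem}

This is the case $g=k=0$ of the following statement.

\begin{theorem}\label{thm:surface}
For every\/ $g\geq 0$, there is a number\/ $q$, equal to\/ $34$ for\/ $g=0$, with the following property.
Let\/ $G$ be a graph with maximum degree\/ $\Delta$ that can be drawn on the orientable surface of genus\/ $g$ with at most\/ $k$ crossings per edge.
Then\/ $G$ has a crossing-free straight-line drawing in\/ $\R^3$ and a straight-line drawing in the plane, each with\/ $O_{g,k}(\Delta\log^q\Delta)$ slopes.
\end{theorem}

In a circle packing of $G$ itself, the ratio between adjacent radii can be exponential in $\Delta$.
We avoid this by packing an auxiliary graph of bounded degree.
A \emph{$\kappa$-packing} of a graph $H$ in $\R^c$ is a family of Euclidean balls with disjoint interiors, one with center $z_x$ and radius $r_x$ for each vertex $x$, such that $r_x\leq\kappa r_y$ and $|z_x-z_y|\leq\kappa r_x$ whenever $x$ and $y$ are adjacent.

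\begin{lemma}\label{lem:packing}
For every\/ $g\geq 0$, there are\/ $c$ and\/ $\kappa$, with\/ $c=2$ for\/ $g=0$, such that every connected graph\/ $H$ of genus at most\/ $g$ and maximum degree at most\/ $4$ has a\/ $\kappa$-packing in\/ $\R^c$.
\end{lemma}

\begin{proof}
A packing in one dimension gives a packing in every higher dimension.
So we may assume that $H$ has genus exactly $g$, and also that it has at least three vertices.
Take a cellular embedding of $H$ in the orientable surface $\Sigma$ of genus $g$.
Inside each face, with boundary walk $v_1\ldots v_l$, add a cycle $w_1\ldots w_l$.
Join $w_i$ to $v_i$ and $v_{i+1}$, and triangulate the inside of the new cycle by a zigzag path.
This extends $H$ to a simple triangulation of $\Sigma$ with maximum degree at most $12$.

For $g=0$, we use the theorem of Malitz and Papakostas~\cite{MP}, as stated in~\cite{KPP}.
A plane triangulation with maximum degree $d$ is the contact graph of non-overlapping discs in which the radii of touching discs differ by a factor of at most $(3+2\sqrt{3})^{d-2}$.
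This gives the required packing.

Let $g\geq 1$.
By the circle packing theorem for surfaces~\cite{Ste}, $\Sigma$ carries a flat or hyperbolic metric in which the triangulation is realized by non-overlapping discs, with adjacent vertices represented by touching discs.
The ring lemma~\cite{RS} gives a constant $\alpha>0$ such that, if at most $12$ non-overlapping Euclidean discs form a closed chain touching and surrounding a unit disc, then each of them has radius at least $\alpha$.
Applied in the universal cover, it shows that adjacent radii have bounded ratio.
In the hyperbolic case, we apply it in the Poincar\'e disc with the surrounded disc centered at the origin.
That disc has Euclidean radius at most $1/(1+2\alpha)$, so its Euclidean and hyperbolic radii are comparable.

Next, every ball of radius $r$ in $\Sigma$ can be covered by $O_g(1)$ balls of radius $r/2$.
For a flat metric, or for bounded $r$, this follows by lifting to the universal cover.
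A hyperbolic surface is the union of $O(g)$ balls of bounded radius and at most $3g-3$ collars~\cite[Chapter 4]{Bus}.
A collar is a cylinder with a longitudinal coordinate that is $1$-Lipschitz along paths inside it, and each of its points is at bounded distance from the point with the same coordinate on a fixed longitudinal geodesic segment.
A ball of radius $r$ meets a collar only in points whose coordinate is within $r$ of that of an end of the collar or of the center of the ball.
This gives the required cover for large $r$.

By Assouad's theorem~\cite{Ass}, this covering property yields $c$ and $C$, depending only on $g$, and a map $\Phi\colon\Sigma\to\R^c$ with
\[
C^{-1}\sqrt{\dist(z,z')}\leq|\Phi(z)-\Phi(z')|\leq C\sqrt{\dist(z,z')}.
\]
Replace each disc, with center $z$ and radius $r$, by the ball with center $\Phi(z)$ and radius $\sqrt{r}/(2C)$.
These balls form a $\kappa$-packing with $\kappa=O_g(1)$.
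\end{proof}

\begin{proof}[Theorem~\ref{thm:surface}]
We construct a layout.
Layouts of the components of a graph can be scaled into disjoint cubes, so we may assume that $G$ is connected.

Take a drawing of $G$ on the surface with at most $k$ crossings per edge.
Replace each vertex $v$ by a small binary tree $T_v$ of depth at most $\lceil\log_2\Delta\rceil$, attaching the edges at $v$ to its leaves in their cyclic order.
Turn every crossing into a vertex of degree $4$, and subdivide once each of the pieces into which the edges of $G$ are cut.
The result is a connected graph $H$ of genus at most $g$ and maximum degree at most $4$.
For each edge $uv$ of $G$, it contains a path of length at most $2k+2$ between $T_u$ and $T_v$.

Take a $\kappa$-packing of $H$ in $\R^c$ from Lemma~\ref{lem:packing}.
For each vertex $v$ of $G$, select a largest ball among those of $T_v$, and call its center $z_v$ and its radius $r_v$.
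Put $\ell=4\lceil\log_2\Delta\rceil+2k+2$ and $L=\ell\kappa^{2k+3}$.
Let $uv$ be an edge with $r_u\geq r_v$.
The two selected balls are joined by a path in $H$ of length at most $\ell$, on which all radii are at most $\kappa^{2k+2}r_u$.
Hence
\[
|z_u-z_v|\leq Lr_u\qquad\text{and}\qquad r_v\geq\kappa^{-\ell}r_u.
\]

Scale and translate the packing so that $z_v\in[0,1)^c$ and $Lr_v\leq 1$ for all $v$.
Let $Q_v$ be the cube that contains $z_v$ and has side length in $[Lr_v,2Lr_v)$.
For an edge $uv$ as above, $z_v$ lies in a neighbor of $Q_u$, and $Q_v$ is no larger than $Q_u$.
So $Q_v$ is contained in that neighbor.
The levels of $Q_u$ and $Q_v$ differ by at most $1+\ell\log_2\kappa$.
The vertices assigned to a cube of side $s$ have non-overlapping balls centered in that cube, with radii between $s/(2L)$ and $s/L$, so there are $O_c(L^c)$ of them.

We have found a $(b,h)$-layout with $b=O_{g,k}(\log^c\Delta)$ and $h=O_{g,k}(\log\Delta)$.
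Theorem~\ref{thm:layout} gives the claim with $q=6c+22$, which is $34$ for $c=2$.
\end{proof}

\section{Graphs of Bounded Treewidth}

For graphs of small treewidth, separators take the place of circle packings.

\begin{theorem}\label{thm:treewidth}
Every graph with maximum degree\/ $\Delta$ and treewidth at most\/ $t$, where\/ $t\geq 1$, has a crossing-free straight-line drawing in\/ $\R^3$ and a straight-line drawing in the plane, each with\/ $O(t^3\Delta\log^{25}(t\Delta))$ slopes.
\end{theorem}

\begin{proof}
We use the standard separator property of treewidth; see~\cite{RobSey}.
Given nonnegative weights on the vertices of a nonempty graph of treewidth at most $t$, one can remove a nonempty set of at most $t+1$ vertices and split the rest into two parts with no edge between them, each having at most $\frac{2}{3}$ of the total weight.

We build a layout of the given graph $G$ in dimension $1$ recursively.
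Each dyadic interval $I$ receives a set $V_I$ of vertices still to be placed, and $[0,1)$ receives all vertices.
Every neighbor of a vertex of $V_I$ will either belong to $V_I$ or be placed at an interval strictly containing $I$.
Give $x\in V_I$ the weight
\[
\sum_u\bigl(\tfrac{4}{3}\bigr)^{\lev(I)-\lev(Q_u)},
\]
where $u$ ranges over the neighbors of $x$ of the second kind.
If $V_I$ is nonempty, apply the separator property to $G[V_I]$ with these weights.
Put $Q_v=I$ for each removed vertex $v$, and pass the two parts to the two children of $I$.
The sets get smaller at each step, so the recursion ends.

Let $W_I$ be the total weight of $V_I$.
We have $W_{[0,1)}=0$, and a child $J$ of $I$ satisfies
\[
W_J\leq\tfrac{4}{3}\bigl(\tfrac{2}{3}W_I+(t+1)\Delta\bigr).
\]
By induction, $W_I\leq 12(t+1)\Delta$ for all $I$.
Every edge can be written as $uv$ with $Q_v\subseteq Q_u$.
If the inclusion is strict, then the weight of $v$ at the interval $Q_v$ shows that $(\frac{4}{3})^{\lev(Q_v)-\lev(Q_u)}\leq 12(t+1)\Delta$.
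So we have a $(t+1,h)$-layout with $h=O(\log(t\Delta))$, and Theorem~\ref{thm:layout} with $c=1$ completes the proof.
\end{proof}

We leave open whether the logarithmic factors in Theorems~\ref{thm:planar} and~\ref{thm:treewidth} can be removed, and whether an almost linear bound holds in every proper minor-closed class.
Our map does not preserve a plane embedding, so an almost linear bound on the planar slope number, if true, would need a different argument.

\end{document}
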